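\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\invp}[1]{[#1]_{\pm}}

\title{A short proof of Watkins's conjecture for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sutherland recently proved Watkins's conjecture for infinite groups and computed
their Cayley indices. Both results follow from a stronger theorem: a group of
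infinite cardinality $\kappa$ has $2^\kappa$ nonisomorphic Cayley graphs whose
automorphisms are just the permutations preserving inverse pairs of differences,
and in which any two vertices have $\kappa$ common neighbors. We give a short
proof of this theorem. For uncountable groups a single construction covers every
algebraic type. Along a chain of subgroups, the connection set alternately takes
a whole layer and at most four elements of a layer. Induced copies of $K_{9,9}$
tell the two kinds of edge apart, and each four-element packet forbids one
possible value of an automorphism. The proof also allows finitely many elements
to be prescribed in or out of the connection set, for every infinite group.
\end{abstract}

{\small
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 05C25;
Secondary 05C63, 05D10, 20B27.\par
\noindent\textbf{Keywords.} Graphical regular representation; Cayley index;
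infinite group; subgroup chain; Hindman's theorem.\par}

\section{Graphical regular representations and the Cayley index}

The group $R(G)$ of right translations acts on every Cayley graph of a group
$G$. A simple undirected Cayley graph with no other automorphisms is called a
\emph{graphical regular representation} (GRR) of $G$. Sutherland \cite{Su}
determined which infinite groups have one. We give a short proof of the three
main theorems of that paper.

\begin{maintheorem}[Existence of GRRs]\label{thm:A}
An infinite group has a GRR unless it is abelian of exponent greater than two or
generalized dicyclic.
\end{maintheorem}

Here \emph{generalized dicyclic} means nonabelian, with an abelian subgroup $A$
of index two and an element $y\notin A$ of order four such that
$yay^{-1}=a^{-1}$ for all $a\in A$. Groups satisfying the law $x^2=1$ are
\emph{Boolean}. As in \cite{Su}, the groups outside the two excluded families
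form the \emph{regular cases}. The \emph{Cayley index} $i(G)$ is the least value
of $[\Aut(\Gamma):R(G)]$ over the connected Cayley graphs $\Gamma$ of $G$.

\begin{maintheorem}[Cayley indices]\label{thm:B}
Let $G$ be an infinite group, and let $Q_8$ denote the quaternion group. Then
\[
i(G)=\begin{cases}
1&\text{in the regular cases},\\
8&\text{if $G\cong Q_8\times B$ with $B$ Boolean},\\
2&\text{otherwise}.
\end{cases}
\]
\end{maintheorem}

Both statements come from a theorem that treats all groups alike. Put
$\invp g=\{g,g^{-1}\}$ and
\[
\Xi(G)=\{F\in\Sym(G):F(gx)\in\invp g\,F(x)\text{ for all }g,x\in G\}.
\]
For every Cayley graph $\Gamma$ of $G$ we have
\begin{equation}\label{eq:sandwich}
R(G)\le\Xi(G)\le\Aut(\Gamma).
\end{equation}
We say that $\Gamma$ \emph{realizes} $\Xi(G)$ if the second inclusion is an
equality.

\begin{maintheorem}[Realization and abundance]\label{thm:C}
Let $G$ be a group of infinite cardinality $\kappa$. Then $\Xi(G)$ is realized
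by $2^\kappa$ pairwise nonisomorphic Cayley graphs of $G$, each of diameter two,
in which any two distinct vertices have $\kappa$ common neighbors. They are GRRs
in the regular cases. Neither a larger number of graphs nor a smaller diameter
is possible.
\end{maintheorem}

With small changes the proof also produces such graphs under any finite
prescription on the connection set (Theorem~\ref{thm:prescribed}). For the two
excluded families this answers a question in \cite[Section~7]{Su}.

\subsection{Outline of the argument}

It is enough to show that an automorphism $F$ fixing $1$ sends $a$ into
$\invp a$ whenever $a$ is \emph{primary}, meaning that $a\ne1$ and $a$ is not
the square of a nonsquare. The one algebraic tool is a supply of
\emph{packets}. These are inverse-closed sets $W$ of at most four elements, for
which the product set $WW$ contains a given element $g$ and misses finitely many
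given primary elements outside $\invp g$. A packet can be found outside any set
of cardinality less than $|G|$.

In a countable group we add packets one at a time, so that different primary
inverse pairs receive different finite numbers of common neighbors.

In an uncountable group we build a chain of subgroups $(G_\alpha)$. For odd
$\alpha$ the connection set contains all of $G_{\alpha+1}\setminus G_\alpha$,
and for even $\alpha$ it contains at most one packet from this layer. The edges
coming from odd layers are exactly those that lie in an induced $K_{9,9}$. These
edges display the well-ordering of the layers, so $F$ preserves each packet $W$
separately, and with it $WW$. For each primary $a$ and each
$g\notin\invp a\cup\{1\}$, some packet has $g\in WW$ and $a\notin WW$. Hence
$F(a)\ne g$.

\subsection{Notation and external inputs}

We use the axiom of choice freely. A \emph{connection set} is a set
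$S=S^{-1}\subseteq G\setminus\{1\}$, and $x,y$ are adjacent in $\Cay(G,S)$ when
$xy^{-1}\in S$. The neighborhood of $x$ is thus $Sx$. An isomorphism between
Cayley graphs of $G$ is \emph{rooted} if it fixes $1$. Any isomorphism becomes
rooted after composition with a right translation. In particular, if $F$ is an
automorphism and $x\in G$, then
\begin{equation}\label{eq:root}
F_x(y)=F(yx)F(x)^{-1}
\end{equation}
is a rooted automorphism. An ordinal $\lambda+n$, with $\lambda$ zero or a limit
and $n$ finite, is \emph{even} or \emph{odd} according to the parity of $n$.

The construction of the graphs relies on one outside result.

\begin{theorem}[Hindman's finite unions theorem \cite{Hi,Bau}]\label{thm:hindman}
If the nonempty finite subsets of $\mathbb N$ are colored with finitely many
colors, then there is an infinite family of pairwise disjoint such sets, all of
whose nonempty finite unions have the same color.
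\end{theorem}

No lemma of \cite{Su} is assumed.

\subsection{From realization to the Cayley index}

As in \cite{Su}, the passage from $\Xi(G)$ to $R(G)$ uses the following
published computation. It is stated there for left translations, and conjugating
by $x\mapsto x^{-1}$ gives our form.

\begin{theorem}[Leemann--de la Salle {\cite[Theorem~2]{LdS3}}]\label{thm:index}
For any group $G$, the index $[\Xi(G):R(G)]$ is $1$ in the regular cases, $8$ if
$G\cong Q_8\times B$ with $B$ Boolean, and $2$ otherwise.
\end{theorem}

\begin{proof}[Theorem~\ref{thm:C} implies Theorems~\ref{thm:A} and~\ref{thm:B}]
The inclusions \eqref{eq:sandwich} give $i(G)\ge[\Xi(G):R(G)]$, and the graphs
of Theorem~\ref{thm:C} are connected and attain this bound. Now apply
Theorem~\ref{thm:index}.
\end{proof}

\subsection{History and scope}

Watkins's conjecture \cite{Wa}, as formulated in \cite[Conjecture~1]{LdS1},
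asserts that every sufficiently large group in a regular case has a GRR. The
finite case was completed by Hetzel and Godsil (see \cite{Go}), and the infinite
finitely generated case by Leemann and de la Salle \cite{LdS2}, whose graphs are
locally finite. Babai \cite{Ba} had earlier solved the directed problem for all
infinite groups. The general undirected result is due to Sutherland \cite{Su}.
That paper also proves a reconstruction theorem for graphs with no group action,
together with further consequences, which we neither need nor reprove.

\subsection{Relation to earlier constructions}

Several ingredients are Sutherland's. Primary elements, the shape of the packets
and Lemma~\ref{lem:primary} come from \cite[Sections~2.1 and~5.2]{Su}. Our
countable construction is that of \cite[Section~2.3]{Su} with the robust markers
left out. Alternating layers of a subgroup chain are used to encode a well-order
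in \cite{SuR,SuF,Su}, and cutting a finite subgraph at its highest layer is the
first step of the recovery theorem in \cite[Section~3]{Su}. For finite $E$,
Lemma~\ref{lem:avoid} follows from a theorem of Banakh and Protasov
\cite[Theorem~1]{BP}, who derive it from work of Zelenyuk \cite{Ze}. We need
larger $E$ and give a direct proof. Hindman's theorem has been applied to
related questions on Zariski topologies by Saveliev \cite{Sa}.

The simplification comes from two changes in the uncountable case. First, our
dense layers have no exceptional elements, so one forbidden-subgraph argument
recognizes them. This replaces the robust markers and the iterated twin
quotients of \cite{Su}. Second, a packet is asked only to separate one element
from another. In \cite{Su} it fixes a generator relative to a countable subgroup
that already has a GRR. Our weaker demand can be met in every group. We
therefore need no rigid subgroup and no separate treatment of abelian and
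generalized dicyclic groups, for which \cite{Su} uses a $17$-coloring theorem
and two decoders.

\paragraph{Organization.}
Packets are constructed in Section~\ref{sec:packets}, which also settles the
countable case. Section~\ref{sec:layers} shows how a graph determines its
layers, and Section~\ref{sec:uncountable} finishes the proof of
Theorem~\ref{thm:C}. Section~\ref{sec:prescribed} adds finite prescriptions.

\section{Avoidance, packets and countable groups}\label{sec:packets}

In this section $G$ is an infinite group. A subset $E$ of $G$ is \emph{small} if
$|E|<|G|$. Finite unions of small sets are small.

\subsection{Quadratic avoidance outside a small set}

\begin{lemma}[Avoidance]\label{lem:avoid}
Let $E\subseteq G$ be small. Given finitely many equations in an unknown $t$,
each of the form
\[
tpt^{-1}=d\qquad\text{or}\qquad tpt=d\qquad(p,d\in G,\ p\ne d),
\]
some $t\in G\setminus E$ satisfies none of them.
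\end{lemma}

\begin{proof}
For a sequence $x_0,x_1,\ldots$ in $G$ and a nonempty finite
$I\subseteq\mathbb N$, let $x_I$ be the product of the $x_i$, $i\in I$, in
increasing order of index. Choose each $x_n$ outside $E$ and outside the
finitely many sets $x_I^{-1}E$ with $\max I<n$. Then no $x_I$ lies in $E$.

Suppose that every $x_I$ satisfies one of the equations, and color $I$ by the
first such equation. From the family in Theorem~\ref{thm:hindman} select $I,J,K$
with $\max I<\min J$ and $\max J<\min K$, and put $a=x_I$, $b=x_J$, $c=x_K$.
Then
\[
a,\quad b,\quad c,\quad ab,\quad ac,\quad bc,\quad abc
\]
all satisfy one and the same equation.

If it is $tpt^{-1}=d$, then $apa^{-1}=d=a(bpb^{-1})a^{-1}=ada^{-1}$, so $p=d$.

If it is $tpt=d$, let $s\in\{a,b,ab\}$. From $(sc)p(sc)=d=sps$ we get
$cpsc=ps$. Since $cp=dc^{-1}$, this says that
\[
c^{-1}sc=es,\qquad\text{where }e=d^{-1}p.
\]
Conjugation by $c$ is a homomorphism, so $(ea)(eb)=e(ab)$. Thus $e=1$, and again
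$p=d$. Both cases contradict the hypothesis.
\end{proof}

\subsection{Primary elements and packets}

Call a nonidentity element \emph{secondary} if it is the square of a nonsquare,
and \emph{primary} otherwise. Both classes are closed under inversion, and every
nonsquare is primary. So each secondary element is the square of a primary one.
As $G$ is infinite, it follows that there are infinitely many primary elements.

\begin{lemma}[Primary elements suffice]\label{lem:primary}
Let $\Gamma$ be a Cayley graph of $G$. If every rooted automorphism of $\Gamma$
sends every primary $a$ into $\invp a$, then $\Gamma$ realizes $\Xi(G)$.
\end{lemma}

\begin{proof}
Let $F\in\Aut(\Gamma)$. The hypothesis for the maps \eqref{eq:root} gives
$F(ax)\in\invp aF(x)$ for all primary $a$ and all $x$. A secondary element has
the form $a^2\ne1$ with $a$ primary, and two steps give
$F(a^2x)\in\{a^2,1,a^{-2}\}F(x)$. The middle value is impossible because $F$ is
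injective. Hence $F\in\Xi(G)$.
\end{proof}

\begin{lemma}[Packets]\label{lem:packet}
Let $g\ne1$, let $A=A^{-1}$ be a finite set of primary elements with
$g\notin A$, and let $E\subseteq G$ be small. There is a connection set $W$
such that
\[
|W|\le4,\qquad W\cap E=\varnothing,\qquad g\in WW,\qquad WW\cap A=\varnothing.
\]
\end{lemma}

\begin{proof}
If $g$ is a square, say $g=r^2$, put $P=\{r,r^{-1}\}$. Otherwise put
$P=\{1,g\}$. Either way $g\in P^{-1}P$. The sets $PP$, $PP^{-1}$ and $P^{-1}P$
lie in $\{1,g^{\pm1}\}$ in the first case, and in $\{1,g^{\pm1},g^{\pm2}\}$ in
the second, where $g^{\pm2}$ is not primary. So all three are disjoint from $A$.
Lemma~\ref{lem:avoid} therefore gives $t\notin(E\cup E^{-1}\cup\{1\})P^{-1}$
with
\[
t(pq^{-1})t^{-1}\ne a\quad\text{and}\quad tpt\ne aq^{-1}
\qquad(p,q\in P,\ a\in A).
\]
The set $W=tP\cup(tP)^{-1}$ is inverse-closed, has at most four elements and
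misses $E\cup\{1\}$. Finally,
\[
WW=P^{-1}P\ \cup\ tPP^{-1}t^{-1}\ \cup\ tPtP\ \cup\ (tPtP)^{-1},
\]
and this set contains $g$ and misses $A$.
\end{proof}

\subsection{The countable case}

For a connection set $T$, let $\nu_T(g)$ be the number of pairs
$(u,v)\in T\times T$ with $uv=g$. Then $\nu_T(g^{-1})=\nu_T(g)$, and distinct
vertices $x,y$ of $\Cay(G,T)$ have exactly $\nu_T(xy^{-1})$ common neighbors.

\begin{theorem}[Countable realization]\label{thm:countable}
If $G$ is countably infinite, then $\Xi(G)$ is realized by $2^{\aleph_0}$
pairwise nonisomorphic Cayley graphs in which any two distinct vertices have
infinitely many common neighbors.
\end{theorem}

We make $\nu_T$ finite and injective on primary inverse pairs and infinite on
secondary elements, and then pass to the complementary graph.

\begin{proof}
Fix a sequence $g_0,g_1,\ldots$ of nonidentity elements in which exactly one
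term belongs to each primary inverse pair, and each secondary element occurs
infinitely often. Let $I$ be the infinite set of those $n$ for which $g_n$ is
primary, and put $A_n=\bigcup_{i\in I,\,i<n}\invp{g_i}$. Note that
$g_n\notin A_n$. Fix also finite sets $B_0\subseteq B_1\subseteq\cdots$ with
union $G$.

\emph{Construction.} Given $J\subseteq I$, we enlarge a finite connection set
$T$ and a finite reserved set $Z$ disjoint from $T$. Both start empty. An
\emph{insertion} at stage $n$ adds to $T$ a packet $W$ given by
Lemma~\ref{lem:packet} for
\[
g=g_n,\qquad A=A_n,\qquad E=T\cup Z\cup A_nT\cup TA_n.
\]
It increases $\nu_T(g_n)$, because $g_n\in WW$ and $W\cap T=\varnothing$. It
does not change $\nu_T$ on $A_n$, because $WW$, $WT$ and $TW$ all miss $A_n$.
With $M_{-1}=0$, stage $n$ runs as follows.
\begin{enumerate}[label=(\arabic*),nosep]
\item Make insertions until $\nu_T(g_n)>M_{n-1}$.
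\item If $n\in J$, make one more. Then set $M_n=\nu_T(g_n)$.
\item Choose $z_n\notin TB_n^{-1}\cup\{z_0,\ldots,z_{n-1}\}$ and add $z_nB_n$
to $Z$.
\end{enumerate}
Each choice is the first possible one in a fixed enumeration of the elements, or
of the finite subsets, of $G$. Let $T_J$ be the union of the successive sets
$T$.

\emph{Automorphisms.} The sequence $(M_n)$ is strictly increasing. We have
$\nu_{T_J}(g_n)=M_n$ for $n\in I$, while $\nu_{T_J}$ is infinite on secondary
elements. A rooted automorphism of $\Cay(G,T_J)$ preserves $\nu_{T_J}$, so it
sends each primary $a$ into $\invp a$. By Lemma~\ref{lem:primary}, the graph
realizes $\Xi(G)$.

\emph{Nonisomorphism.} The finite common-neighbor counts of $\Cay(G,T_J)$,
listed in increasing order, form the sequence $(M_n)_{n\in I}$. If $n$ is the
least index at which $J$ and $J'$ differ, the two constructions agree through
step (1) of stage $n$ and then give different values of $M_n$. So the two graphs
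are not isomorphic.

\emph{Complements.} The complements of these graphs are again pairwise
nonisomorphic Cayley graphs realizing $\Xi(G)$. Given $x,y\in G$, for all large
$n$ we have $z_n\notin\{x,y\}$ and $x^{-1},y^{-1}\in B_n$. Then $z_nx^{-1}$ and
$z_ny^{-1}$ are reserved, so $z_n$ is adjacent to both $x$ and $y$ in the
complement.
\end{proof}

\section{Recovery of the layers}\label{sec:layers}

Let $\kappa$ be an infinite cardinal, and let $(G_\alpha)_{\alpha<\kappa}$ be a
strictly increasing chain of subgroups with union $G$. Assume that $G_0=\{1\}$,
that $G_1$ is infinite, and that $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ at
limit ordinals. The \emph{layers} $L_\alpha=G_{\alpha+1}\setminus G_\alpha$ are
nonempty and inverse-closed, they partition $G\setminus\{1\}$, and
\begin{equation}\label{eq:layer}
G_\alpha L_\alpha G_\alpha=L_\alpha.
\end{equation}
Let $D$ be the union of the odd layers, and fix a positive integer $m$.

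\begin{definition}[Layered sets]
A connection set $S$ is \emph{$m$-layered} if $D\subseteq S$ and
$|S\cap L_\alpha|\le m$ for every even $\alpha$.
\end{definition}

\begin{lemma}[Recognizing the dense edges]\label{lem:dense}
Let $S$ be $m$-layered. An edge $\{x,y\}$ of $\Cay(G,S)$ lies in an induced
complete bipartite subgraph $K_{2m+1,2m+1}$ if and only if $xy^{-1}\in D$.
\end{lemma}

\begin{proof}
Suppose $xy^{-1}\in L_\alpha$ with $\alpha$ odd. The graph induced on $G_1$ is
infinite and has degree at most $m$, so it has an independent set $Y\ni1$ of
size $2m+1$. The translates $Yx$ and $Yy$ are independent, and by
\eqref{eq:layer} every vertex of $Yx$ is adjacent to every vertex of $Yy$. This
is the required subgraph.

Conversely, let $X$ induce a $K_{2m+1,2m+1}$. Let $\alpha$ be the largest index
for which $L_\alpha$ meets $XX^{-1}$, and divide $X$ into classes according to
the right cosets of $G_\alpha$. There are at least two classes, and
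$uv^{-1}\in L_\alpha$ whenever $u$ and $v$ lie in different classes.

Suppose $\alpha$ is even. Each vertex then has at most $m$ neighbors in the
other classes, so its own class contains more than half of the opposite side of
the bipartite graph. Only one class can contain more than half of a given side.
Hence each side lies in a single class, and that class meets the other side.
This leaves just one class, a contradiction.

So $\alpha$ is odd, and vertices in different classes are adjacent. Each side,
being independent, lies in one class. The two sides are therefore the two
classes, and every edge in $X$ has its difference in $L_\alpha\subseteq D$.
\end{proof}

\begin{proposition}[Layer recovery]\label{prop:layers}
Let $S$ and $S'$ be $m$-layered, and let $f:\Cay(G,S)\to\Cay(G,S')$ be a rooted
isomorphism. Then $f(S\cap L_\beta)=S'\cap L_\beta$ for every even $\beta$.
\end{proposition}

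\begin{proof}
By Lemma~\ref{lem:dense}, $f$ is a rooted automorphism of $\Cay(G,D)$. In
particular $f(D)=D$. Let $x\in L_\alpha$ with $\alpha$ odd, and let $y\notin D$.
Either $y\in G_\alpha$, and then $xy^{-1}\in L_\alpha\subseteq D$; or
$y\in L_\beta$ for an even $\beta>\alpha$, and then $xy^{-1}\in L_\beta$ is not
in $D$. Thus, in $\Cay(G,D)$, the neighbors of $x$ outside $D$ form the set
\[
C_\alpha=G_\alpha\setminus D.
\]
It follows that $f$ permutes the sets $C_\alpha$, $\alpha$ odd, and it clearly
preserves inclusion. These sets increase strictly with $\alpha$, since the even
layers are nonempty. A well-ordered set has no nontrivial order automorphism, so
$f(C_\alpha)=C_\alpha$ for every odd $\alpha$.

For even $\beta$, a nonidentity element lies in $L_\beta$ exactly when $\beta+1$
is the least odd $\alpha$ such that $C_\alpha$ contains it. Hence
$f(L_\beta)=L_\beta$. Also $f(S)=S'$, because $f$ is rooted.
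\end{proof}

\section{Uncountable groups and the proof of Theorem~\ref{thm:C}}
\label{sec:uncountable}

\begin{theorem}[Uncountable realization]\label{thm:uncountable}
If $G$ has uncountable cardinality $\kappa$, then $\Xi(G)$ is realized by
$2^\kappa$ pairwise nonisomorphic Cayley graphs in which any two distinct
vertices have $\kappa$ common neighbors.
\end{theorem}

Each even layer after the first receives a packet excluding one equality
$F(a)=g$. Some of the packets are redundant, and omitting them varies the
isomorphism type.

\begin{proof}
A \emph{task} is a pair $(a,g)$ with $a$ primary and $g\notin\invp a\cup\{1\}$.
There are $\kappa$ tasks. Split the nonzero even ordinals below $\kappa$ into
two sets $I_0$ and $I$ of cardinality $\kappa$. Assign a task
$(a_\alpha,g_\alpha)$ to each $\alpha\in I_0\cup I$, so that every task is
assigned to some index in $I_0$. Well-order $G$ in type $\kappa$.

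\emph{Construction.} Put $G_0=\{1\}$ and $W_0=\varnothing$, and let $G_1$ be a
countably infinite subgroup. Continue for $\alpha<\kappa$ as follows, taking
unions at limits.
\begin{itemize}[nosep]
\item If $\alpha$ is odd, obtain $G_{\alpha+1}$ by adjoining to $G_\alpha$ the
first element outside it.
\item If $\alpha>0$ is even, apply Lemma~\ref{lem:packet} with $g=g_\alpha$,
$A=\invp{a_\alpha}$ and $E=G_\alpha$. Call the packet $W_\alpha$, and put
$G_{\alpha+1}=\langle G_\alpha,W_\alpha\rangle$.
\end{itemize}
These steps are possible because $|G_\alpha|\le\max\{|\alpha|,\aleph_0\}<\kappa$.
The $\kappa$ odd steps ensure that the chain exhausts $G$. So we are in the
setting of Section~\ref{sec:layers}, with $W_\alpha\subseteq L_\alpha$ for even
$\alpha$. For $J\subseteq I$ define the $4$-layered set
\[
S_J=D\ \cup\bigcup_{\alpha\text{ even},\ \alpha\notin J}W_\alpha.
\]

\emph{Automorphisms.} Let $F$ be a rooted automorphism of $\Cay(G,S_J)$. Let
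$\alpha\in I_0$ and $W=W_\alpha=S_J\cap L_\alpha$. Proposition~\ref{prop:layers}
applies to each of the maps $F_x$ in \eqref{eq:root}, and gives $F(Wx)=WF(x)$
for all $x\in G$. In particular $F(W)=W$, and
\[
F(WW)=\bigcup_{w\in W}WF(w)=WW.
\]
Since $g_\alpha\in WW$ and $a_\alpha\notin WW$, we conclude that
$F(a_\alpha)\ne g_\alpha$. Every task occurs in $I_0$, and $F(a)\ne1$ for
$a\ne1$, so $F(a)\in\invp a$ for all primary $a$. By Lemma~\ref{lem:primary},
the graph realizes $\Xi(G)$.

\emph{Nonisomorphism.} An index $\alpha\in I$ belongs to $J$ exactly when
$S_J\cap L_\alpha$ is empty. By Proposition~\ref{prop:layers}, the isomorphism
type of $\Cay(G,S_J)$ therefore determines $J$.

\emph{Common neighbors.} Any two vertices lie in some $G_\alpha$. By
\eqref{eq:layer}, both are adjacent to every element of $L_\beta$ for each of
the $\kappa$ odd ordinals $\beta$ with $\alpha\le\beta<\kappa$.
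\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorems~\ref{thm:countable} and~\ref{thm:uncountable} provide the graphs, and
their common neighbors give diameter at most two. Transposing two nonidentity
elements from different inverse pairs is an automorphism of the complete graph
that is not in $\Xi(G)$. So no realizing graph has diameter one. A set of
cardinality $\kappa$ carries only $2^\kappa$ graphs. In the regular cases
$\Xi(G)=R(G)$ by Theorem~\ref{thm:index}, so the graphs are GRRs.
\end{proof}

\section{Finite prescriptions for all infinite groups}\label{sec:prescribed}

Regard subsets of $G$ as points of the product space $\{0,1\}^G$. The next
statement is proved in \cite{Su} for countable groups and for the regular cases.

\begin{theorem}[Prescribed closed families]\label{thm:prescribed}
Let $G$ be a group of infinite cardinality $\kappa$, and let $U$ and $V$ be
disjoint finite connection sets. The graphs of Theorem~\ref{thm:C} can be chosen
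so that their connection sets contain $U$, miss $V$, and form a closed subspace
of $\{0,1\}^G$ homeomorphic to $\{0,1\}^\kappa$.
\end{theorem}

\begin{proof}
For countable $G$, start the construction in Theorem~\ref{thm:countable} with
$T=V$ and $Z=U$, and in step (3) add $B_n\setminus T$ to $Z$ as well. The sets
$T$ and $Z$ stay finite and disjoint, so the proof is unchanged. The
complementary connection set $S_J=G\setminus(T_J\cup\{1\})$ contains $U$ and
misses $V$, and $S_J\cap B_n$ depends only on $J\cap\{0,\ldots,n\}$.

For uncountable $G$, choose $G_1\supseteq U\cup V$ and $W_0=U$ in the proof of
Theorem~\ref{thm:uncountable}. The sets $S_J$ are now $m$-layered with
$m=\max\{4,|U|\}$, and that proof also goes through. We have $S_J\cap G_1=U$,
and membership of a given element in $S_J$ depends on at most one coordinate of
$J$.

In both cases $|I|=\kappa$, and $J\mapsto S_J$ is a continuous injection of the
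compact space $\{0,1\}^I$ into a Hausdorff space. It is therefore a
homeomorphism onto a closed subspace.
\end{proof}

\end{document}
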